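\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sing}{\mathrm{Sing}}

\title{The stable index of a surface singularity: Families of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bengu\c{s}-Lasnier, Gaffney and Rangachev proved that for flat families of reduced curves, Whitney equisingularity is equivalent to strong simultaneous resolution and to the constancy of one invariant of the fibers. We extend this theorem to surfaces. The invariant is a rational number obtained from the stable reduction of a pencil of hyperplane sections. For families that are equisingular away from a section, the equivalence holds for arbitrary surface singularities, in any codimension, over any smooth base, and without flatness. For flat families of normal surfaces no assumption away from the section is needed. Examples show that this assumption cannot be dropped in general, and that in this generality no invariant of the fibers characterizes Whitney equisingularity in dimension three or more.
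\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(S,0)\subset(\C^n,0)$ be a reduced complex analytic germ of pure dimension two. It need not be normal or Cohen--Macaulay, and its singularity need not be isolated. We start by attaching a number to it.

Denote by $\Sigma(S)$ the one-dimensional part of the singular locus. Choose general linear forms $t$ and $z$ on $\C^n$. View the normalization of $S$ as a family of curves over the $t$-axis, and mark on these curves the points lying over $\Sigma(S)\cup\{z(z-t)=0\}$. After a base change $t=s^N$ the family has a stable model (see Sct.~\ref{models}). At each node $p$ of its central fiber the model has an equation $uv=s^{e_p}$. Let $L$ be its relative dualizing sheaf twisted by the marked points. Let $G_L$ be the exceptional $\mathbb{Q}$-divisor that has the same degree as $L$ on each exceptional curve, and set $a(L):=-G_L^2$.

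\begin{definition}
The {\it stable index} of $(S,0)$ is the positive rational number
$$\iota(S,0):=\frac1N\Big(12\,a(L)+\sum_p e_p\Big).$$
\end{definition}

By Cor.~\ref{intrinsic} it depends only on the analytic type of $(S,0)$. For the cone over a smooth projective curve of genus $g$ and degree $m$, the blowup of the vertex is a stable model, and $\iota=12(2g-2+3m)^2/m+m$. In particular, $\iota=13$ at a smooth point.

\textbf{Family setup.} Let $Y$ be a small ball about $0$ in $\C^k$. Let $(X,0)\subset(\C^n\times Y,0)$ be a reduced germ of pure dimension $k+2$ that contains $0\times Y$, which we identify with $Y$. Denote by $h\colon X\to Y$ the projection. Assume that the fiber over $0$ is two-dimensional and generically reduced. We do not assume that $h$ is flat. We write $X_y$ for the fiber over $y$ with its reduced structure. Let $\Sing(h)$ be the set where $h$ is not smooth, and let $\Sigma$ be the union of its components of dimension $k+1$. Representatives are shrunk whenever necessary.

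\textbf{Whitney equisingularity.} We say that $h$ is {\it equisingular at} $x\in X$ if either $h$ is smooth at $x$, or near $x$ the set $\Sing(h)$ equals $\Sigma$, is smooth over $Y$, and the pair $(X\setminus\Sigma,\Sigma)$ satisfies the Whitney conditions. We say that $h$ is {\it equisingular off $Y$} if this holds at all points of $X\setminus Y$. For isolated singularities this just means that each $X_y\setminus\{0\}$ is smooth. The family is {\it Whitney equisingular} if, in addition, $X\setminus(\Sigma\cup Y)$ and $\Sigma\setminus Y$ satisfy the Whitney conditions along $Y$. Equivalently, $Y$ is a stratum of some Whitney stratification of $X$.

\textbf{Strong simultaneous resolution.} Denote by $m_Y$ the ideal of $Y$ in $\Or_X$. By a {\it strong simultaneous resolution} we mean a proper modification $\pi\colon M\to X$ such that $M$ is smooth over $Y$, each $M_y\to X_y$ is a resolution, $m_Y\Or_M$ is invertible, and the set $\pi^{-1}(\Sigma\cup Y)$ is a divisor with normal crossings relative to $Y$. Then the non-reduced space $\pi^{-1}(Y)$ is locally a product over $Y$, as required in Teissier's definition \cite{T80}.

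For flat families of reduced curves, Bengu\c{s}-Lasnier, Gaffney and Rangachev \cite[Thm.~1.3]{BGR} use the multiplicity of the Jacobian ideal minus the complete intersection discrepancy. They show that this number is constant along $Y$ if and only if the fibers are smooth off $Y$ and one of three equivalent conditions holds: the smallest relative polar variety is empty, the family is Whitney equisingular, or it has a strong simultaneous resolution. Our main result carries these equivalences over to surfaces.

\begin{theorem}\label{main}
Suppose $h$ is equisingular off $Y$. Then the four conditions below are equivalent.
\begin{enumerate}
\item[\rm(i)] The stable index $\iota(X_y,0)$ is independent of $y$.
\item[\rm(ii)] For general linear forms $t$ and $z$, the function $t$ has no critical points outside $Y$ on the surfaces $X_y\setminus\Sigma$ or on the curves $X_y\cap(\Sigma\cup\{z(z-t)=0\})$. Singular points count as critical.
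\item[\rm(iii)] The family is Whitney equisingular.
\item[\rm(iv)] The family has a strong simultaneous resolution.
\end{enumerate}
\end{theorem}

For isolated singularities the hypothesis off $Y$ is itself controlled by invariants at the section, as it is for curves. If $(S,0)$ is an isolated singularity with normalization $\overline S$, set $\varepsilon(S,0):=\dim_\C(\Or_{\overline S}/\Or_S)-p_g(\overline S)$, where $p_g$ is the geometric genus.

\begin{theorem}\label{isolated}
Suppose $h$ is flat, and its fiber over $0$ is reduced and has an isolated singularity. Make no assumption off $Y$. Then $h$ is Whitney equisingular if and only if $\iota(X_y,0)$ and $\varepsilon(X_y,0)$ are independent of $y$. If $X_0$ is normal, then the constancy of $\iota(X_y,0)$ suffices.
\end{theorem}

The closest earlier result is due to Hennings \cite[Satz 2]{Hen}. He considers flat one-parameter families of normal surfaces that are smooth off the section. Building on Koll\'ar and Shepherd-Barron \cite[Sct.~2]{KSB}, he characterizes Whitney equisingularity by the constancy of four numbers: $K^2$ and the Euler characteristic of the minimal resolution, and the Milnor number and multiplicity of a general hyperplane section. Fiberwise criteria are also known for isolated complete intersection singularities \cite{GK} and for arbitrary surfaces in $\C^3$ \cite[Cor.~6.6]{GG}; see \cite{PP} for Zariski equisingularity in $\C^3$. The invariants of \cite{Ran} apply to wider classes of isolated singularities, but depend on a component of the deformation space.

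Whether (iii) implies (iv) is a question that goes back to \cite{T80}. Laufer \cite{Lau} answered it for isolated singularities in $\C^3$. For normal surfaces a weak simultaneous resolution exists by \cite[Thm.~2.10]{KSB}, and Hennings \cite[footnote 13]{Hen} mentions that a strong one may exist as well. Thm.~\ref{main} answers the question for all families of surfaces.

Neither the hypothesis nor the dimension in Thm.~\ref{main} can be improved by choosing a better invariant.

\begin{theorem}\label{sharp}
Let $\beta$ be any function of the analytic type of a reduced germ that is constant in all flat Whitney equisingular families with reduced fibers. Then there are flat families with reduced fibers and constant $\beta$ that are not Whitney equisingular, of each of the following kinds:
\begin{enumerate}
\item[\rm(i)] families of Cohen--Macaulay surfaces;
\item[\rm(ii)] families that are equisingular off $Y$, with fibers of any given dimension $d\geq3$.
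\end{enumerate}
\end{theorem}

The fibers in (ii) have one-dimensional singular loci. We do not decide whether a fiberwise criterion exists for arbitrary families of isolated singularities of dimension $d\geq3$ that are smooth off $Y$.

The proofs treat $X$ as a family of pointed curves over the space with coordinates $(t,y)$, in the manner of de Jong \cite{dJ}. If these curves degenerate only along $Y$, then the extension theorem of de Jong--Oort and Mochizuki gives a stable model over the whole base (Thm.~\ref{extension}). Its quotient by a cyclic group leads to the simultaneous resolution. In the other direction, each further degeneration forces $\iota$ to drop (Thm.~\ref{semicont}). This rests on the Riemann--Roch theorem for surface singularities and on the nefness of the class $12\kappa-\delta$ on $\overline{\mathcal M}_{g,n}$, which accounts for the coefficient $12$. The term $a(L)/N$ is a version for pairs of Wahl's invariant $-P\cdot P$ \cite{Wa}.

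\section{Pencils, stable models, and pointed curves}

\subsection{Admissible pencils}\label{pencils}
We use two results of Hironaka \cite{Hir} and Teissier \cite[Chp.~V, Thm.~1.2]{T82}. Let $V$ be a pure-dimensional analytic set whose smooth part satisfies the Whitney conditions along a nowhere dense submanifold $V'$. First, the exceptional divisor of the blowup of $V'$ in $V$ is equidimensional over $V'$, and $V$ is equimultiple along $V'$. Second, at each point of $V'$ the limits of hyperplanes tangent to $V$ form a proper algebraic subset of the space of hyperplanes tangent to $V'$.

Suppose $h$ is Whitney equisingular. This includes the case of a single surface, with $k=0$. For $(x,y)\in X\setminus Y$ consider the line $\C x$ together with the tangent space at $x$ to $X_y\setminus\Sigma$ or to $\Sigma_y$, whichever contains $x$. Let $\Lambda$ be the compact set of limits $(l,T)$ of these pairs as $(x,y)\to0$. The Whitney conditions give $l\subset T$.

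We call a pair of linear forms $(t,z)$ an {\it admissible pencil} if, for each $(l,T)\in\Lambda$, the forms $t$ and $z$ do not both vanish on $l$, and none of $t$, $z$, $z-t$ vanishes identically on $T$. The admissible pencils form an open set. By the results above it contains a nonempty Zariski open set, and so it is connected. A pencil admissible for $h$ is admissible for $(X_y,0)$ when $y$ is close to $0$.

\begin{lm}\label{transverse}
Suppose $h$ is Whitney equisingular and $(t,z)$ is admissible. Then near $0$ and outside $Y$:
\begin{enumerate}
\item[\rm(a)] no two of $t$, $z$, $z-t$ have a common zero on $X$, and none has a zero on $\Sigma$;
\item[\rm(b)] $t$ has no critical points on $X_y\setminus\Sigma$ or on $\Sigma_y$;
\item[\rm(c)] at the zeros of $tz(z-t)$, the functions $t,z$ are local coordinates on $X_y$.
\end{enumerate}
\end{lm}
\begin{proof}
Suppose a statement fails along a sequence tending to $0$, and pass to a limit $(l,T)$. For (a) and (b) this contradicts admissibility at once; note that $T=l$ for sequences in $\Sigma$. In case (c), one of the three forms vanishes on $l$ but not on $T$, and the other two do not vanish on $l$. So $t$ and $z$ are independent on $T$, a contradiction.
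\end{proof}

The next lemma is classical (cf.\ \cite{St}).

\begin{lm}\label{codim1}
Suppose $h$ is equisingular at $x\in\Sigma$. Then over a neighborhood of $x$ the normalization of $X$ is smooth, and the reduced preimage of $\Sigma$ is a smooth divisor \'etale over $\Sigma$.
\end{lm}
\begin{proof}
Choose coordinates in which $\Sigma$ is linear, and let $p$ be a linear retraction onto it. As $\Sigma$ has codimension one in $X$, there are finitely many limits at $x$ of secants in the direction of the fibers of $p$. By the Whitney conditions, each limit of tangent spaces to $X$ is spanned by $T_x\Sigma$ and one of these lines. Take a linear form $u$ that vanishes on $\Sigma$ and on none of the lines. Then $(u,p)\colon X\to\C\times\Sigma$ is finite, $u^{-1}(0)=\Sigma$, and the map is \'etale off $\Sigma$. So the normalization is a disjoint union of covers of the form $u=u_1^e$.
\end{proof}

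\subsection{Stable models}\label{models}
Let $L$ be a line bundle on a modification of a normal surface germ. On a resolution dominating the modification, let $G_L$ be the exceptional $\mathbb Q$-divisor with $G_L\cdot E=L\cdot E$ for all exceptional curves $E$. The number $a(L):=-G_L^2\geq0$ does not depend on the resolution.

Now let $(Q,x)$ be a normal surface germ with a function $t$ whose fiber through $x$ is reduced. Let $B\subset Q$ be a reduced curve, possibly empty, on no branch of which $t$ is constant. The germ $Q_N:=\{t-t(x)=s^N\}\subset Q\times\C$ is normal. A {\it stable model of level $N$} is a projective modification $C\to Q_N$ with three properties:
\begin{itemize}
\item the fiber $s=0$ of $C$ is a nodal curve;
\item the strict transform $B_C$ of $B$ is a disjoint union of sections of $s$ that avoid the nodes;
\item $L:=\omega_{C/\C}(B_C)$ has positive degree on every exceptional curve.
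\end{itemize}
For $N$ sufficiently divisible a stable model exists: take a semistable reduction and contract the unstable exceptional curves. It is unique, being the log canonical modification of $Q_N$ with boundary the union of $\{s=0\}$ and the preimage of $B$. Its pullback by $s=s_1^e$ is the stable model of level $Ne$. So
$$\iota_x:=\frac1N\Big(12\,a(L)+\sum_p e_p\Big)$$
does not depend on $N$. Here $p$ runs over the nodes above $x$, and $uv=s^{e_p}$ is the equation of $C$ at $p$.

Call $x$ {\it ordinary} if $Q$ is smooth, $t$ is a submersion, and $B$ is empty or \'etale over the $t$-axis.

\begin{lm}\label{positive}
If $x$ is ordinary, then $C=Q_N$ and $\iota_x=0$. Otherwise $\iota_x>0$.
\end{lm}
\begin{proof}
The first assertion follows from uniqueness. Suppose $\iota_x=0$. Then the fiber $s=0$ of $C$ has no nodes. It is connected and not compact, so there are no exceptional curves and $C=Q_N$. Hence the fiber of $t$ through $x$ is smooth, and $B$ has degree at most one over the $t$-axis. So $x$ is ordinary.
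\end{proof}

If $(t,z)$ is admissible for $(S,0)$, then by Lem.~\ref{transverse} this construction applies at the points of $\overline S$ over $0$. We take for $B$ the one-dimensional part of the preimage of $\Sigma(S)\cup\{z(z-t)=0\}$. By definition, $\iota(S,0)$ is the sum of the $\iota_x$ over these points.

\subsection{The associated family of pointed curves}\label{pointed}
From here through Sct.~\ref{ssr} we assume:
\begin{equation}\label{E}
h \text{ is equisingular at each point of } X_0\setminus\{0\}, \text{ and } (t,z) \text{ is admissible for } (X_0,0).
\end{equation}

If $X_y$ is smooth at $x$, then coordinates on $X_y$ extend to a finite map $(X,x)\to\C^2\times Y$. It has degree one because the fibers of $h$ are generically reduced, so $h$ is smooth at $x$. Thus $\Sing(h)$ is the union of the singular loci of the $X_y$. By (\ref{E}) its components outside $\Sigma$ are finite over $Y$. Hence $\Sigma_y=\Sigma(X_y)$ for all $y$.

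Set $R:=\D\times Y$, where $\D$ is a small disk with coordinate $t$. By Lem.~\ref{transverse} applied to $X_0$, we can choose $\rho<1$, and then $\D$ and $Y$, so that $(z,t,h)$ is a finite map from $X$ to $\{|z|<\rho\}\times R$ which is \'etale for $|z|>\rho/2$. Over this annulus the map is a disjoint union of covers $z=z_1^e$. Extend these covers up to $z=\infty$ and normalize. We obtain a normal space $\cX$ finite over $\PP^1\times R$. It contains the normalization of $X$ as an open subset. Denote by $\overline Y\subset\cX$ the preimage of $Y\subset X$.

Let $B\subset\cX$ be the reduced divisor formed by the sets $z=0$, $z=t$, $z=1$, $z=\infty$ and by the components of codimension one of the preimage of $\Sigma$. The other components of that preimage are finite over $Y$ by Lem.~\ref{codim1}. The divisor $B$ is finite over $R$. Set
$$U:=\{x\in\cX : \cX\to R \text{ is smooth at } x,\text{ and } B\to R \text{ is \'etale at } x \text{ if } x\in B\},\qquad Z:=\cX\setminus U.$$
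The set $Z$ is analytic. It contains all points where $t=z=0$, since two components of $B$ meet there. In particular, $\overline Y\subset Z$.

If $h$ is equisingular at a point of $X\setminus Y$ where (a)--(c) of Lem.~\ref{transverse} hold, then by Lem.~\ref{codim1} the preimages of this point lie in $U$. This has two consequences. First, the fiber of $Z$ over $y=0$ lies over $0\in X$, so we may assume that $Z$ is finite over $Y$. Second,
\begin{equation}\label{WZ}
Z=\overline Y \quad\text{if $h$ is Whitney equisingular and $(t,z)$ is admissible for $h$.}
\end{equation}

For $y\in Y$ let $\cX_y$ be the fiber of $\cX$ over $y$; it is a surface over $\D$. Let $I(y)$ be the sum of the $\iota_x$ over all points $x$ of its normalization, marked by the preimage of $B$. Let $I^0(y)$ be the part of this sum that comes from the points over $0\in X_y$. Then $I(0)=I^0(0)$. When $(t,z)$ is admissible for $(X_y,0)$, the number $I^0(y)$ is the stable index computed with this pencil.

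Away from the image of $Z$, the fibers of $\cX\to R$ are smooth compact curves marked by $B$. They may be disconnected. Each connected component has at least three marked points, and meets one of the sections that make up $\{z=1\}$. So the components are not permuted by monodromy, and the theory of stable pointed curves applies to each of them separately. By relative GAGA, $\cX$ and $B$ come from projective schemes over $\Or_{R,0}$, which allows us to use algebraic results.

\begin{lm}\label{overU}
Let $R'\to R$ be a generically finite surjection with $R'$ smooth. Let $\cC\to R'$ be a stable pointed curve, and let $q\colon\cC\to\cX\times_RR'$ be an $R'$-morphism that is an isomorphism of pointed curves over a dense open subset of $R'$. Then $q$ is an isomorphism over $U$. The pullback of $\cC$ to a disk that covers $\D\times\{y\}$ by $t-t_0=s^N$ is a stable model of level $N$ at each point of the normalization of $\cX_y$ with $t=t_0$.
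\end{lm}
\begin{proof}
Pull back to any disk in $R'$ whose general point lies outside the preimage of the image of $Z$. The pullback of $\cC$ is a normal surface. It is a modification of the normalized pullback of $\cX$, and it has the three properties of a stable model. This gives the second assertion. By Lem.~\ref{positive} no curve is contracted over $U$. Such disks pass through every point of $R'$, so $q$ is finite over the manifold $U\times_RR'$. Being bimeromorphic, it is an isomorphism there.
\end{proof}

\section{An extension result}

We use the following theorem of de Jong and Oort \cite{dJO}, in the pointed form given by Mochizuki \cite[Thm.~A]{Moc}. {\it Let $D$ be a regular divisor in a regular scheme $V$. Let a family of smooth $n$-pointed curves of genus $g$, with $2g-2+n>0$, be given over $V\setminus D$. If it extends to a stable curve over the generic points of $D$, then it extends to a stable curve over $V$.} Recall that stable extensions over a normal base are unique.

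Denote by $R_N\to R$ the cover $t=s^N$.

\begin{theorem}\label{extension}
Suppose every $k$-dimensional component of $Z$ lies in $\overline Y$. Then for some $N$ there are a stable pointed curve $\cC\to R_N$ and a morphism $q\colon\cC\to\cX\times_RR_N$ as in Lem.~\ref{overU}. Moreover:
\begin{enumerate}
\item[\rm(a)] at each node of a fiber, $\cC$ has an equation $uv=s^e$;
\item[\rm(b)] $z/t$ defines a morphism $\cC\to\PP^1$;
\item[\rm(c)] $Z=\overline Y$;
\item[\rm(d)] $I^0(y)$ is independent of $y$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf The stable curve.} The image of $Z$ in $R$ lies in the union of $\{t=0\}$ and a set of codimension at least two. The complement of this union has fundamental group $\mathbb Z$. So for a suitable $N$ the marked points become sections over $R_N$. Replacing $N$ by a multiple, we may assume that there is stable reduction at the generic point of $\{s=0\}$.

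Consider the largest open subset of $\mathrm{Spec}\,\Or_{R_N,0}$ over which a stable extension exists. It contains all points of codimension one. The singular fibers of a generically smooth stable curve lie over a divisor, so here they occur only over $s=0$. Suppose $\eta$ is a generic point of the complement of this open set. Apply the theorem above to the spectrum of the local ring at $\eta$. For $D$ take $\{s=0\}$ if it contains $\eta$, and any regular divisor through $\eta$ otherwise. The curve extends across $\eta$, which is a contradiction. Thus we obtain $\cC\to R_N$.

At a node $\cC$ has an equation $uv=\varphi(s,y)$, where $\varphi$ vanishes only on $s=0$. This gives (a). In particular, $\cC$ is normal.

{\bf The morphisms.} The argument is a variant of the three point lemma of \cite{dJ}. Let $D_\cC$ be the union of the marked sections and $\{s=0\}$. It has at most two branches at any point. Let $f$ be either $z$ or $z/t$. The zeros and poles of $f$ and of $f-1$ lie in $D_\cC$.

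Suppose that $f$ has a zero along one branch and a pole along the other. Then $1/(1-f)$ has no polar divisor near the point, so it is holomorphic. It equals $1$ on the first branch and $0$ on the second, which is absurd. Hence $f$ or $1/f$ is holomorphic near each point. This proves (b) and gives a morphism $\cC\to\PP^1\times R$ defined by $z$. The latter lifts to $\cX$, because $\cC$ is normal and $\cX$ is finite over $\PP^1\times R$. This defines $q$.

{\bf Proof of (c).} By (a), the nodes form a disjoint union of copies of $Y$. By Lem.~\ref{overU} each copy maps onto a $k$-dimensional irreducible subset of $Z$, hence into $\overline Y$. A component of a fiber that is contracted by $q$ contains a node, since $z$ has positive degree on each connected component of the fiber. Therefore, over $\cX\setminus\overline Y$ the map $q$ is finite and $\cC\to R_N$ is smooth.

The divisor $t=0$ on $\cX$ is reduced because it is generically contained in $U$. So $\cX\times_RR_N$ is normal, and $q$ is an isomorphism over $\cX\setminus\overline Y$. Smoothness and \'etaleness descend along the flat cover $R_N\to R$. Thus $\cX\setminus\overline Y\subset U$.

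{\bf Proof of (d).} By Lem.~\ref{overU}, $I^0(y)$ is computed from the fiber of $\cC$ over $(0,y)$. All nodes and contracted components of this fiber lie over $0\in X_y$. By (a) its dual graph and the exponents $e$ do not depend on $y$. The same holds for the degrees of $L$ and of $z^*\Or(1)$ on its components. The contracted components are those on which the second degree is zero. These data determine $a(L)$ and $\sum e_p$.
\end{proof}

\begin{corollary}\label{intrinsic}
The number $\iota(S,0)$ depends neither on the admissible pencil nor on the embedding.
\end{corollary}
\begin{proof}
Consider the family $\gamma(S)$, with $\gamma\in\mathrm{GL}_n(\C)$ close to the identity. It is analytically trivial, and a pencil admissible for $S$ is admissible for it. By (\ref{WZ}) and Thm.~\ref{extension} (d), $\iota$ is locally constant on the connected set of admissible pencils. Given embeddings in $\C^n$ and $\C^{n'}$, a pencil admissible for either of them is admissible for the diagonal embedding in $\C^{n+n'}$. So the two embeddings give the same number.
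\end{proof}

\section{Upper semicontinuity}

\begin{theorem}\label{semicont}
Assume $\dim Y=1$. Then $I(0)\geq I(y)$ for all $y\neq0$ close enough to $0$.
\end{theorem}

Let $\sigma\colon W\to\cX$ be a resolution obtained by blowing up centers over $Z$, such that the strict transform $W'$ of $\cX_0$ is smooth. Write the divisor of $y$ on $W$ as $W'+V$, with $V$ effective and compact. For small $y\neq0$ the surface $\cX_y$ is normal and $W_y$ is a resolution of it.

The line bundle $\omega_{U/R}(B)$ extends to $W$. Twisting by a $\sigma$-ample exceptional divisor, choose an extension $A$ that is $\sigma$-ample. Set $\alpha(0):=a(A|_{W'})$, and $\alpha(y):=a(A|_{W_y})$ for $y\neq0$, where we sum over all points of the normalized fiber. Over a small punctured disk the exceptional curves of the $W_y$ form a topologically locally trivial family. So $\alpha(y)$ does not depend on $y\neq0$.

The next lemma refines a semicontinuity argument used for normal surfaces in \cite[Sct.~2]{KSB} and \cite[Sct.~2]{Hen}. It relies on the following case of the local Riemann--Roch theorem \cite[Sct.~1]{Wa}. If $\widetilde Q$ resolves a normal surface germ and the line bundle $A$ is nef on the exceptional set $E$, then
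\begin{equation}\label{RR}
\dim_\C H^0(\widetilde Q\setminus E,A^m)/H^0(\widetilde Q,A^m)=a(A)\,m^2/2+O(m).
\end{equation}

\begin{lm}\label{index}
We have $\alpha(0)-\alpha(y)\geq A^2\cdot V$.
\end{lm}
\begin{proof}
For $m\gg0$ set $F:=\sigma_*A^m$, and let $F^{**}$ be its reflexive hull. The quotient $F^{**}/F$ is supported on $Z$, so it is a finite $\Or_Y$-module. Denote its rank by $r_m$. A reflexive sheaf on a normal threefold has depth three outside a discrete set. So for $y$ outside a countable set, $F^{**}|_{\cX_y}$ is the reflexive hull of $F|_{\cX_y}=\sigma_*(A^m|_{W_y})$ for all large $m$. By (\ref{RR}),
$$r_m=\alpha(y)\,m^2/2+O(m).$$

Now compute $r_m$ at $y=0$. By the snake lemma $r_m=\dim\mathrm{Coker}\,\phi-\dim\mathrm{Ker}\,\phi$, where $\phi$ is the map $F/yF\to F^{**}/yF^{**}$. Serre vanishing gives an exact sequence
$$0\to H^0\big(V,A^m(-W')|_V\big)\to F/yF\to\sigma_*(A^m|_{W'})\to0.$$
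Neither $\sigma_*(A^m|_{W'})$ nor $F^{**}/yF^{**}$ has nonzero sections with finite support; for the second sheaf this holds because $F^{**}$ has depth at least two. So both embed in the direct image of $A^m|_{U\cap\cX_0}$.

It follows that $\mathrm{Ker}\,\phi$ is the first term of the sequence, which has dimension $(A^2\cdot V)m^2/2+O(m)$. It also follows that $\mathrm{Coker}\,\phi$ embeds in the quotient in (\ref{RR}) formed on $W'$, which has dimension $\alpha(0)m^2/2+O(m)$. Comparing the coefficients of $m^2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semicont}]
Write $I=12v+w$, where $v(y)$ is the sum of the terms $a(L)/N$ and $w(y)$ is the sum of the terms $e_p/N$.

{\bf An alteration.} The stack of stable maps to $\PP^1$ is proper \cite{FP}. So there is a projective, generically finite surjection $R'\to R$, with $R'$ a smooth surface, over which the marked points become sections and $z$ extends to a family of stable maps $\cC\to\PP^1\times R'$. Denote by $r$ the degree of $R'\to R$.

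The fibers of $\cC\to R'$ are stable as pointed curves. Indeed, a component not contracted by $z$ has a point over each $c\in\{0,1,\infty\}$. If this point is not a node, then near it the divisor $z=c$ is finite over $R'$, and so the point is marked. As $\cC$ is normal, it maps to $\cX$, and Lem.~\ref{overU} applies.

Let $L$ be $\omega_{\cC/R'}$ twisted by the marked sections. Let $\kappa$ be the direct image of $L^2$ on $R'$. Let $\delta$ be the pullback to $R'$ of the boundary divisor of the moduli stack. Write the divisor of $y$ on $R'$ as $\sum m_i\Gamma_i+\Xi$. Here $\Xi$ is effective and lies over $0\in R$, and each $\Gamma_i$ is finite over $\D\times\{0\}$, of degree $r_i$ say. Then $\sum m_ir_i=r$. For small $y\neq 0$ the curve $R'_y$ is smooth and has degree $r$ over $\D\times\{y\}$.

{\bf The change in $w$.} The order of $\delta$ along a disk at a point is the sum of the exponents $e_p$ over that point. The support of $\delta$ lies over the image of $Z$, so it is proper over $Y$. By Lem.~\ref{overU} and conservation of number,
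\begin{equation}\label{w}
r\,w(y)=\delta\cdot R'_y=\delta\cdot\Big(\sum m_i\Gamma_i+\Xi\Big)=r\,w(0)+\delta\cdot\Xi.
\end{equation}

{\bf The change in $v$.} Let $\widehat W\to\cC$ be a resolution that dominates $W$ and is an isomorphism over $U$. Pull back $L$ and $A$ to $\widehat W$. They agree over $U$, so $L\otimes A^{-1}=\Or(G)$ for a divisor $G$ lying over $Z$. The support of $G$ is proper over $Y$. Hence $(L+A)\cdot G\cdot\widehat W_y$ does not depend on $y$.

Restrict to the surface over a disk that covers $\D\times\{y\}$ with degree $N$, and pass to a resolution. There $G$ is exceptional, so $G=G_L-G_A$. Thus a point $x$ of the normalization of $\cX_y$ contributes
$$(G_L+G_A)\cdot(G_L-G_A)=N\,a(A)-a(L).$$
Here $a(A)$ is computed over $x$ on $W_y$, or on $W'$ if $y=0$, and $a(L)$ is computed on the stable model of level $N$. For $y\neq0$ these contributions add up to $r(\alpha(y)-v(y))$.

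For $y=0$ the components of $\widehat W_0$ that dominate the $\Gamma_i$ contribute $r(\alpha(0)-v(0))$ in the same way. The rest of $\widehat W_0$ is a compact divisor $\widehat V$. Its direct image on $\cC$ is the preimage of $\Xi$, and its direct image on $W$ is $rV$. So it contributes $(L^2-A^2)\cdot\widehat V=\kappa\cdot\Xi-rA^2\cdot V$. Equating the two totals and applying Lem.~\ref{index}, we get
\begin{equation}\label{v}
r\big(v(0)-v(y)\big)=\kappa\cdot\Xi+r\big(\alpha(0)-\alpha(y)-A^2\cdot V\big)\geq\kappa\cdot\Xi.
\end{equation}

By (\ref{w}) and (\ref{v}) we have $r(I(0)-I(y))\geq(12\kappa-\delta)\cdot\Xi$. The right-hand side is nonnegative by Prop.~\ref{nef}.
\end{proof}

\textbf{Remark.} A Morse critical point of $t$ on the smooth part of $X_y$, away from $B$, has $\iota_x=1$. So $I(0)-I^0(y)$ is at least the number of these points. In this sense Thm.~\ref{semicont} plays the role of the polar formula \cite[Thm.~1.2]{BGR}.

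Now let $k$ be arbitrary. Call $y\in Y$ {\it rational} if its coordinates lie in $\mathbb Q(i)$. Call a pencil {\it very general} if it is admissible for $(X_y,0)$ for all rational $y$. By Baire's theorem every nonempty Zariski open set of pencils contains a very general one.

\begin{corollary}\label{nosplit}
Suppose $(t,z)$ is very general and $\iota(X_y,0)$ is independent of $y$. Then $Z=\overline Y$.
\end{corollary}
\begin{proof}
By Thm.~\ref{extension} (c) it suffices to rule out a $k$-dimensional component of $Z$ not contained in $\overline Y$. Such a component maps onto $Y$. So for $y$ outside a proper analytic subset $Y'\subset Y$, the fiber $\cX_y$ is normal and contains a point $x\in Z\setminus\overline Y$.

This point is not ordinary. Otherwise $\cX\to R$ would be smooth at $x$. The divisor $B$ would then be Cartier there, and its restriction to $\cX_y$ would be reduced, because it is reduced off the finite set $Z\cap\cX_y$. This would give $x\in U$. Hence $I(y)>I^0(y)$ for $y\notin Y'$ by Lem.~\ref{positive}.

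Choose a line through $0$ that is spanned by a rational point and is not contained in $Y'$. The reduced restriction of $X$ to this line satisfies (\ref{E}) and has the same numbers $I(y)$. For a rational $y\neq0$ on the line, close to $0$, Thm.~\ref{semicont} gives
$$\iota(X_0,0)=I(0)\geq I(y)>I^0(y)=\iota(X_y,0),$$
a contradiction.
\end{proof}

\section{Equisingularity of surfaces}

\subsection{Strong simultaneous resolution}\label{ssr}

\begin{proposition}\label{resolution}
Suppose $(t,z)$ is very general and $Z=\overline Y$. Suppose also that $h$ is equisingular off $Y$, or that $\Sigma$ is empty. Then $h$ has a strong simultaneous resolution.
\end{proposition}
\begin{proof}
Take $\cC$ and $D_\cC$ as in the proof of Thm.~\ref{extension}. By uniqueness of the stable extension, the Galois group $\mu_N$ of $R_N\to R$ acts on $\cC$. The action preserves $D_\cC$ and the map to $\cX$.

By Thm.~\ref{extension} (a), the pair $(\cC,D_\cC)$ is locally a product over $Y$. So near each point the vector fields $\partial/\partial y_j$ have holomorphic lifts tangent to $D_\cC$. Average the lifts over the stabilizer of the point, and integrate them one after another. This gives an equivariant local product structure. Hence the pair $(\cC/\mu_N,D_\cC/\mu_N)$ is locally a product over $Y$.

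Take a log resolution of this pair that is functorial for smooth morphisms \cite{Wl}. It is again locally a product. Let $\pi\colon M\to X$ be the part of it that lies over $X$, and let $D\subset M$ be the preimage of $D_\cC/\mu_N$. Then $M$ is smooth over $Y$, each $M_y\to X_y$ is a resolution, and $D$ has normal crossings relative to $Y$.

By Thm.~\ref{extension} (b), the ideal $(t,z)\Or_M$ is invertible. Let $g$ be a local generator. Its zero set lies in $D$, and it equals $\pi^{-1}(Y)$ because $\{t=z=0\}\subset Z=\overline Y$. Let $x_i$ be a coordinate on $\C^n$. For rational $y$, admissibility gives $|x_i|=O(|t|+|z|)$ on $(X_y,0)$. So $x_i/g$ restricts to a holomorphic function on $M_y$. The rational points are dense and each branch of $D$ is smooth over $Y$, so $x_i/g$ has no poles. Thus $m_Y\Or_M=(t,z)\Or_M$.

Finally, by Lem.~\ref{codim1} the preimage of $\Sigma$ in $\cX\setminus\overline Y$ is a Cartier divisor contained in $B$. So $\pi^{-1}(\Sigma\cup Y)$ is a union of components of $D$.
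\end{proof}

\subsection{Whitney equisingularity}

\begin{proof}[Proof of Theorem \ref{main}]
(iii) $\Rightarrow$ (i) and (ii). Choose a pencil admissible for $h$. It is admissible for all nearby fibers. So (i) follows from (\ref{WZ}) and Thm.~\ref{extension} (d). Condition (ii) follows from Lem.~\ref{transverse}.

(i) $\Rightarrow$ (iv). Choose a very general pencil, and apply Cor.~\ref{nosplit} and Prop.~\ref{resolution}.

(ii) $\Rightarrow$ (iv). Choose a very general pencil for which (ii) holds. Every component of $B$ meets $\cX_0$ in a curve. So by Lem.~\ref{transverse} applied to $X_0$, the divisor of zeros of $z(z-t)$ on $\cX$ is reduced and has no component over $\Sigma$. As $Z$ is finite over $Y$, this divisor is generically reduced on each $X_y$, and has no component in $\Sigma_y$. Now (ii) says that outside $Y$ it misses $\Sigma$ and is \'etale over $R$, that $\Sigma$ is \'etale over $R$, and that $X\setminus\Sigma$ is smooth over $R$. By Lem.~\ref{codim1} we get $Z=\overline Y$. Apply Prop.~\ref{resolution}.

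(iv) $\Rightarrow$ (iii). This is Teissier's argument \cite{T80}. Locally on $M$ there are coordinates $u_1,u_2,y$ in which both $\pi^{-1}(\Sigma\cup Y)$ and $m_Y\Or_M$ are given by monomials in $u_1,u_2$. The vector field $\partial/\partial y_j$ in these coordinates preserves both. Hence $\partial x_i/\partial y_j\in m_Y\Or_M$ for all $i$. Finitely many such charts cover $\pi^{-1}(0)$.

Push these vector fields forward by $\pi$. At each point $(x,y)$ of $X\setminus(\Sigma\cup Y)$ or of $\Sigma\setminus Y$, we obtain vectors tangent to that stratum of the form $\partial/\partial y_j+O(|x|)$, with a uniform constant. This is Verdier's condition (w), which implies the Whitney conditions \cite{Ver}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
Here $\Sigma$ is empty, $h$ is smooth along $X_0\setminus\{0\}$, and all fibers of $h$ are reduced. If $h$ is Whitney equisingular, then $\iota(X_y,0)$ is constant by Thm.~\ref{main}. So we may assume that $\iota(X_y,0)$ is constant. By Thm.~\ref{main} again, $h$ is then Whitney equisingular if and only if it is smooth off $Y$.

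For a very general pencil, Cor.~\ref{nosplit} gives $Z=\overline Y$. So the normalization of $X$ is smooth over $Y$ outside $\overline Y$. If $X_0$ is normal, then so is $X$, and we are done.

In general, take $\pi\colon M\to X$ from Prop.~\ref{resolution}. The cohomology of the cone of $\Or_X\to R\pi_*\Or_M$ has support finite over $Y$. So the direct image of the cone is a perfect complex on $Y$. Since $X$ and $M$ are flat over $Y$, its derived fiber at $y$ is computed by the cone of $\Or_{X_y}\to R\pi_*\Or_{M_y}$. The Euler characteristic of this fiber does not depend on $y$. Hence
$$\varepsilon(X_0,0)=\varepsilon(X_y,0)+\sum_{x\neq0}\varepsilon(X_y,x).$$
At $x\neq0$ the normalization of $X_y$ is smooth. So $\varepsilon(X_y,x)\geq0$, with equality exactly when $X_y$ is smooth at $x$. Thus $\varepsilon(X_y,0)$ is constant if and only if $h$ is smooth off $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
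The two parts are proved by the two examples below.

\begin{example}
Let $Y$ have coordinates $y_1,y_2$. Let $X$ be the image of $\C^2\times Y$ under the map over $Y$ given by
$$(x,u)\mapsto\big(x,\ u^6+x(x-y_1)u^4,\ u^7+xy_2u^4,\ u^8,\ u^9,\ldots,u^{15}\big).$$
As a module over $\C\{x,y\}$, the ring $\Or_{X,0}$ is spanned by $1$, the second and third components of the map, and $u^8\C\{x,u,y\}$. So $\C\{x,u,y\}/\Or_{X,0}$ is free over $\C\{x,y\}$, with basis $u,\ldots,u^5$. It follows that $X$ is a flat family of reduced curves over the $(x,y)$-space. Therefore it is a flat family of reduced Cohen--Macaulay surfaces over $Y$. Its singular locus $\Sigma$ is the image of $\{u=0\}$.

The ideal $m_Y$ pulls back to $(x,u^6)$, which is preserved by $\partial/\partial y_1$ and $\partial/\partial y_2$. As in the proof of (iv) $\Rightarrow$ (iii), both strata satisfy the Whitney conditions along $Y$. At a point of $\Sigma\setminus Y$ with $(x-y_1,y_2)\neq(0,0)$, the ideal of $\Sigma$ pulls back to $(u^4)$. The same argument shows that $h$ is equisingular there. At the remaining points of $\Sigma\setminus Y$ the multiplicity of $X$ jumps from $4$ to $6$, so $h$ is not equisingular at them. These points accumulate at $0$.

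Thus the family is not Whitney equisingular at $0$. But it is Whitney equisingular at each point of the connected set $Y\setminus\{0\}$, and its restriction to the line $y_1=0$ is Whitney equisingular at $0$. So $\beta(X_y,0)$ is constant on $Y$.
\end{example}

\begin{example}
Let $d\geq3$ and let $Y$ be a disk. Let $J=(g_1,\ldots,g_m)$ define a subspace of $\C^d\times Y$ that is flat over $Y$, has one-dimensional fibers, and contains $0\times Y$. Assume that its reduction $\Sigma$ is smooth over $Y$ outside $0\times Y$.

Let $X(J)\subset\C^{d+m}\times Y$ be the union of the graph of the zero map and the graph of $(g_1,\ldots,g_m)$. With $\Or:=\Or_{\C^d\times Y}$, there is an exact sequence
$$0\to\Or_{X(J)}\to\Or\oplus\Or\to\Or/J\to0.$$
So $X(J)$ is flat over $Y$ with reduced fibers. Each fiber consists of two copies of $\C^d$ glued along the corresponding fiber of $\mathbb V(J)$. Both graphs are smooth and contain $\Sigma$. Hence $X(J)$ is equisingular off $Y$, and it is Whitney equisingular if and only if $\Sigma\setminus Y$ satisfies the Whitney conditions along $Y$.

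Let $a,b,c$ be the first three coordinates on $\C^d$. Add the remaining coordinates to each of the ideals
\begin{align*}
J_1&:=(c,\ b-a^2)\cap(c-ya,\ b+a^2),\\
J_2&:=(c(a-y),\ cb,\ c^2,\ ab),\\
J_3&:=(ca,\ cb,\ c^2,\ b^2-a^4-ya^2).
\end{align*}
All three satisfy the assumptions above. For $J_1$ and $J_2$, the set $\Sigma$ is a union of two smooth surfaces meeting along $Y$. So $X(J_1)$ and $X(J_2)$ are Whitney equisingular. For $J_3$, the set $\Sigma$ is a family of plane curves whose Milnor number drops from $3$ to $1$. So $X(J_3)$ is not Whitney equisingular.

The ideals $J_1$ and $J_3$ have the same special fiber. Indeed, $J_1$ contains the product of its two components and the element $2ac+y(b-a^2)$. So its specialization contains $(ca,cb,c^2,b^2-a^4)$, an ideal of colength one in its radical. The specialization does not contain $c$: if $c+y\varphi\in J_1$, then $\varphi\in(c,b-a^2)$, and restricting to the second component gives $a\in(ya,a^2)$, which is false.

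For $y\neq0$ both $J_1$ and $J_2$ define a reduced node at the origin. For $y\neq0$ the germ defined by $J_3$ at the origin is isomorphic to the special fiber of $J_2$. Therefore, for $y\neq 0$,
$$\beta(X(J_3)_0)=\beta(X(J_1)_0)=\beta(X(J_1)_y)=\beta(X(J_2)_y)=\beta(X(J_2)_0)=\beta(X(J_3)_y),$$
where all germs are taken at the origin. So $\beta$ is constant in the family $X(J_3)$.
\end{example}

\section{Appendix}

For a family of stable $n$-pointed curves of genus $g$, let $\kappa$ be the direct image of the square of the relative dualizing sheaf twisted by the marked points. Let $\delta$ be the total boundary class, $\lambda$ the Hodge class, and $\psi_i$ the cotangent class at the $i$th point. Let $\delta_{ij}$ be the boundary divisor where the points $i$ and $j$ alone lie on a rational tail. For the standard relations among these classes, and for the nefness of the $\psi_i$, see \cite[Chps.~XIII, XIV and XVII]{ACG}. We use the Cornalba--Harris inequality \cite{CH}: for a family of unpointed stable curves of genus $g\geq2$ over a complete curve, with smooth general fiber, one has $0\leq\delta\leq(8+4/g)\lambda$.

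\begin{proposition}\label{nef}
The class $12\kappa-\delta$ has nonnegative degree on every family of stable pointed curves over a complete curve.
\end{proposition}
\begin{proof}
We may assume that the base is smooth and connected, and we may replace it by a finite cover. If the general fiber is singular, normalize along its nodes and mark their preimages. Then $\kappa$ is the sum of the classes $\kappa$ of the pieces. The class $\delta$ is the sum of their classes $\delta$ minus the classes $\psi$ at the new points. So we may assume that the general fiber is smooth. Then all boundary divisors have nonnegative degree.

We argue by induction on $n$. For $(g,n)=(0,3)$ both classes vanish. For $(g,n)=(1,1)$ we have $\kappa=\lambda$ and $\delta=12\lambda$. For $g\geq2$ and $n=0$ we have $\kappa=12\lambda-\delta$ and $\delta\leq10\lambda$, so $12\kappa-\delta=144\lambda-13\delta\geq0$.

In the remaining cases forget the last point, and denote by $\kappa'$ and $\delta'$ the classes of the stabilized family. Then
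$$\kappa=\kappa'+\psi_n,\qquad \delta=\delta'+\sum_{i<n}\delta_{in}.$$
Forgetting the $i$th point lowers $\psi_n$ by $\delta_{in}$ and does not lower any other $\delta_{jn}$. So $\psi_n\geq\sum_{i\in P}\delta_{in}$ for each set $P\subset\{1,\ldots,n-1\}$ of points that can be forgotten together. If $g\geq1$, we can take for $P$ the whole set. If $g=0$, we can take the complement of any two elements of $\{1,2,3\}$, and these three sets cover $\{1,\ldots,n-1\}$. In both cases $3\psi_n\geq\sum_{i<n}\delta_{in}$. Hence $12\kappa-\delta\geq12\kappa'-\delta'\geq0$.
\end{proof}

\end{document}
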